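\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ov}{\operatorname{ov}}

\title{Topological pressure determines a Smale space\\ up to flip conjugacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The topological pressure of an irreducible Smale space is studied as a function on the vector space of Lipschitz potentials, for a self-similar metric, modulo coboundaries. We prove that every linear bijection between two such spaces which preserves the pressure is induced by a conjugacy or a time-reversing conjugacy. Hence the pressure is a complete invariant of flip conjugacy for irreducible topological Markov shifts, transitive Anosov diffeomorphisms and Axiom~A basic sets. So is the simplex of invariant measures with its entropy function and Wasserstein metric. We also show that two irreducible topological Markov shifts are flow equivalent exactly when their sets of H\"older potentials of nonpositive pressure are linearly isomorphic modulo coboundaries.
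\end{abstract}

\section{Introduction}

Let $(\bar X_A,\bar\sigma_A)$ be the two-sided topological Markov shift of an irreducible $0$--$1$ matrix $A$ which is not a permutation matrix. Its integer valued continuous functions modulo coboundaries form an ordered group $(\bar H^A,\bar H^A_+)$, which classifies the shift up to flow equivalence by a theorem of Boyle and Handelman \cite{BH}. Matsumoto and Matui used that theorem to classify one-sided shifts up to continuous orbit equivalence \cite{MM1}. In \cite{MM2} they attached to each continuous orbit equivalence a linear isomorphism of function spaces, and showed that it transports periodic orbits, dynamical zeta functions and invariant measures. These are the objects of thermodynamic formalism \cite{PP,Ru}, whose basic function is the pressure
\[
P(f)=\sup\{h(\mu)+\mu(f)\mid \mu \text{ is an invariant probability measure}\}.
\]
It is natural to ask the converse question. Does the pressure, regarded merely as a convex function on a vector space, determine the dynamical system?

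Several known results show how little is determined by parts of this structure. The invariant measures of an infinite hyperbolic basic set always form the same simplex, that of Poulsen \cite{LOS,Si}. Pollicott and Weiss \cite{PW} studied how far a single function $\beta\mapsto P(\beta f)$ determines $f$. Kucherenko and Quas \cite{KQ2} showed that this function, for the geometric potential, does not determine an Anosov diffeomorphism of the torus up to $C^1$ conjugacy. For continuous potentials on an irreducible Markov shift, the possible restrictions of $P$ to finite dimensional subspaces depend only on the entropy of the shift (\cite{HLT}, extending \cite{KQ1}; see \cite{MP} for constraints in the H\"older case). On the rigid side, the closest earlier result is that of \cite{BH}. There the integral structure is part of the data, and it is what singles out the periodic orbits.

We will answer the question affirmatively for all irreducible Smale spaces. Such a space $(X,T)$ carries self-similar metrics, each with a contraction constant $\theta\in(0,1)$. The Lipschitz functions form a space $F_\theta(X)$, which for a Markov shift is the familiar space $F_\theta$ of \cite{PP}. Let $V_\theta(X)$ be its quotient by the coboundaries. A \emph{flip conjugacy} from $(X,T)$ to $(Y,S)$ is a homeomorphism $\psi$ with $\psi T=S\psi$ or $\psi T=S^{-1}\psi$. We will prove that the following are equivalent for infinite irreducible Smale spaces with self-similar metrics of constants $\theta$ and $\theta'$ (Theorem \ref{thm:main}, Corollary \ref{cor:main} and Theorem \ref{thm:measure}).
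\begin{enumerate}
\item $\theta=\theta'$, and $(X,T)$ and $(Y,S)$ are flip conjugate.
\item Some linear bijection $V_{\theta'}(Y)\to V_\theta(X)$ preserves the pressure.
\item Some linear bijection $V_{\theta'}(Y)\to V_\theta(X)$ preserves all dynamical zeta functions.
\item Some affine bijection between the simplices of invariant probability measures preserves entropy and is bi-Lipschitz for the Wasserstein metrics.
\end{enumerate}
Moreover \emph{every} map as in (ii), (iii) or (iv) is induced by a flip conjugacy. This is a theorem of Banach--Stone type, although $V_\theta(X)$ has neither a product nor point evaluations.

If all H\"older exponents are allowed and only the set $\{P\le0\}$ is preserved, we still obtain a bijection of periodic orbits which preserves the sums of all potentials (Theorem \ref{thm:orbits}). For Markov shifts it follows that this set is a complete invariant of flow equivalence (Theorem \ref{thm:flow}), which is a converse to the results of \cite{MM2}.

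The proof has two parts. First, the periodic orbits and their periods are read from the asymptotics of $P(-\beta f)$ as $\beta\to\infty$. Second, the resulting bijection of periodic orbits is shown to preserve the distances between orbits up to a bounded factor, and the points of $X$ are recovered from these distances.

Some of the ingredients are borrowed. The special role of periodic measures at zero temperature is a theme of ergodic optimization \cite{YH}. So is the principle that the cheapest excursion from a ground state governs the decay of the pressure \cite{BLL}. The passage from periodic to homoclinic orbits is standard in Liv\v sic theory \cite{Pa}. Reconnecting orbits at a close encounter is the mechanism behind the orbit pairs of \cite{SR}. Our last step, the removal of a bounded time shift, is analogous to the straightening of bounded orbit equivalences in \cite{BT}.

In what follows intervals are intervals in $\Z$, functions are real valued, and $\mu(f)$ means $\int f\,d\mu$. The letter $C$ denotes a constant which may change from line to line.

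\section{Preliminaries}

A \emph{Smale space} is a compact metrizable space $X$ with an expansive homeomorphism $T$ having the shadowing property (see \cite{Om}, \cite[Chapter 7]{Ru}). It is \emph{irreducible} if for any nonempty open sets $U,U'$ there is $n\ge1$ with $T^nU\cap U'\neq\emptyset$. All Smale spaces in this paper are assumed to be irreducible and infinite. Then $X$ has no isolated points, and the number of points of period $n$ grows at most exponentially. Put $f^n=\sum_{i=0}^{n-1}f\circ T^i$. By \cite[Chapter 7]{Ru},
\begin{equation}\label{eq:pressure}
P(f)=\limsup_{n\to\infty}\frac1n\log Z_n(f),\qquad Z_n(f)=\sum_{T^nx=x}e^{f^n(x)}.
\end{equation}
We identify a periodic orbit $\gamma$ with the counting measure on it, so that $\gamma(f)=\sum_{x\in\gamma}f(x)$. Its least period is $|\gamma|=\gamma(1)$. The dynamical zeta function of $f$ is the formal power series
\[
\zeta_f(z)=\exp\sum_{n\ge1}\frac{z^n}{n}Z_n(f)=\prod_\gamma\bigl(1-z^{|\gamma|}e^{\gamma(f)}\bigr)^{-1}.
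\]

A compatible metric $d$ is \emph{self-similar} if there are $\lambda>1$ and $\varepsilon_0>0$ such that
\begin{equation}\label{eq:selfsim}
\max\{d(Tx,Ty),\,d(T^{-1}x,T^{-1}y)\}=\lambda\, d(x,y)\quad\text{whenever } d(x,y)\le\varepsilon_0 .
\end{equation}
Every expansive homeomorphism of a compact metrizable space admits such a metric (\cite{Ar}, building on \cite{Fa}). We fix one and put $\theta=1/\lambda$. Both $T$ and $T^{-1}$ are Lipschitz. For $0<\alpha\le1$ the metric $d^\alpha$ is again self-similar. On a Markov shift one may take $d(x,y)=\theta^{\min\{|i|\,:\,x_i\ne y_i\}}$ for any $\theta\in(0,1)$.

Given $0<\varepsilon\le\varepsilon_0$, we say that $x$ \emph{follows} $y$ on an interval $I$ if $d(T^ix,T^iy)\le\varepsilon$ for all $i\in I$. Applying \eqref{eq:selfsim} to the numbers $\max_{|i|\le k}d(T^ix,T^iy)$ gives
\begin{equation}\label{eq:follow}
x\text{ follows }y\text{ on }[-n,n]\iff d(x,y)\le\varepsilon\lambda^{-n}.
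\end{equation}
We will constantly use the following consequence. If $x$ follows $y$ on $I$ and $y$ follows $z$ on $I$, then $x$ follows $z$ on $I$ shortened by a bounded amount at its finite ends. By \eqref{eq:follow} and uniform continuity, a change of $\varepsilon$ or of the self-similar metric also alters such intervals by a bounded amount. Hence any two self-similar metrics are H\"older equivalent, and they are bi-Lipschitz equivalent if they have the same $\lambda$.

The \emph{jumps} of a pseudo-orbit $(x_i)_{i\in\Z}$ are the numbers $r_j=d(Tx_j,x_{j+1})$.

\begin{lemma}\label{lem:shadow}
If the jumps are uniformly small enough, there is a unique point $y$, called the shadow, such that
\[
d(T^iy,x_i)\le C\sum_j\lambda^{-|i-j|}r_j\qquad\text{for all } i.
\]
Here $C$ depends only on $(X,T,d)$.
\end{lemma}
\begin{proof}
The shadowing property gives $y$ with $a_i=d(T^iy,x_i)\le\varepsilon_0$ for all $i$. By \eqref{eq:selfsim},
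\[
\lambda a_i\le\max\{a_{i-1},a_{i+1}\}+r_i+\lambda r_{i-1}.
\]
Iterating, we get $a_i\le\sum_{k\ge0}\lambda^{-k-1}(r_{i_k}+\lambda r_{i_k-1})$ for some indices with $|i_k-i|\le k$. This implies the estimate. Uniqueness is expansiveness.
\end{proof}

Thus a periodic pseudo-orbit has a periodic shadow. Passing to the shadow changes the sum of an $\alpha$-H\"older function by at most a constant times $\sum_j r_j^\alpha$; in the periodic case both sums are taken over one period. By irreducibility and compactness, any two points can be joined by a pseudo-orbit of bounded length whose jumps are small enough for Lemma \ref{lem:shadow}. Closing up orbit segments in this way, we see that for H\"older $f$,
\begin{equation}\label{eq:lower}
\gamma(f)\ge0\text{ for all periodic orbits }\gamma\quad\Longrightarrow\quad\inf_{n,x}f^n(x)>-\infty .
\end{equation}
In this case $\mu(f)\ge0$ for every invariant measure $\mu$.

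Let $F_\theta(X)$ be the Banach space of Lipschitz functions on $(X,d)$. Let $V_\theta(X)$ be its quotient by the closed subspace of functions with $\gamma(f)=0$ for all $\gamma$. By Liv\v sic's theorem \cite{Li} these are the coboundaries. Let $V_{\mathrm H}(X)$ be the corresponding quotient of the space of H\"older functions of all exponents. The symbol $V(X)$ stands for either space, and we do not distinguish a function from its class. By \eqref{eq:lower}, invariant measures and the pressure are well defined on $V(X)$.

We order $V(X)$ by declaring $f\ge0$ if $\gamma(f)\ge0$ for all $\gamma$. The constant $1$ is an order unit. Put
\[
\CC(X)=\{f\in V(X)\mid P(-f)\le0\}.
\]
Thus $f\in\CC(X)$ means that $\mu(f)\ge h(\mu)$ for all invariant probability measures $\mu$. It follows that
\begin{equation}\label{eq:recession}
f\ge0\iff f+\CC(X)\subset\CC(X).
\end{equation}
Indeed, if $\gamma(f)<0$ and $g\in\CC(X)$, then $g+nf\notin\CC(X)$ for large $n$.

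\section{Homoclinic orbits and pressure}\label{sec:homoclinic}

In this section we fix a periodic orbit $\gamma$ of period $p$, and compute the pressure of potentials which force orbits to stay near $\gamma$. Choose $\varepsilon\le\varepsilon_0/2$ so that distinct points of $\gamma$ are more than $(\lambda+3)\varepsilon$ apart. A time $i$ is \emph{far} for $x$ if $d(T^ix,\gamma)>\varepsilon$. A \emph{run} of $x$ is a maximal interval containing no far time. On each run, $x$ follows a unique point of $\gamma$. If none of $i-1,i,i+1$ is far, then $d(T^ix,\gamma)\le\varepsilon/\lambda$. Hence when two orbit segments are close enough, each interior far time of one lies within distance $1$ of a far time of the other.

A point $x\notin\gamma$ is \emph{homoclinic} if it has finitely many far times. Let $s(x)$ and $t(x)$ be the first and the last of them. For its orbit $\xi$, put $\ell(\xi)=t(x)-s(x)$. Let $\Lambda$ be the set of homoclinic points and $E$ the set of their orbits. By irreducibility and shadowing, $\Lambda$ is dense in $X$ and $E$ is infinite. By expansiveness, a homoclinic point with $s(x)=0$ and $t(x)\le L$ is determined by its itinerary on $[-1,L+1]$ in a fixed fine cover. So
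\begin{equation}\label{eq:count}
\#\{\xi\in E\mid\ell(\xi)\le L\}\le e^{C(L+1)}.
\end{equation}

Put $K_\gamma=\{f\in V(X)\mid\gamma(f)=0\}$. After adding a coboundary, we will always represent $f\in K_\gamma$ by a function vanishing on $\gamma$. Then $\xi(f)=\sum_{x\in\xi}f(x)$ converges absolutely for $\xi\in E$. For general $f$ we set $\xi(f)=\xi(f-\gamma(f)/p)$. Lemma \ref{lem:shadow} provides two operations.

\emph{Closing.} Let $x\in\xi$ follow $q\in\gamma$ in the past and $q'\in\gamma$ in the future. Call $n$ \emph{admissible} for $\xi$ if $T^nq'=q$. For large admissible $n$, repeat periodically the segment of length $n$ of the orbit of $x$ centered at $[s(x),t(x)]$. Let $y$ be the shadow and $\xi[n]$ its orbit. Then
\begin{equation}\label{eq:closing}
y\text{ follows }x\text{ on }[\,t(x)-n+C,\ s(x)+n-C\,],
\end{equation}
where $C$ does not depend on $\xi$. The orbit $\xi[n]$ has period $n$. In each period it has one \emph{long run}, of length $n-\ell(\xi)+O(1)$. Moreover
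\begin{equation}\label{eq:limit}
\xi[n](f)-\frac np\,\gamma(f)\longrightarrow\xi(f)\qquad(n\to\infty).
\end{equation}
In particular $\xi(f)$ depends only on the class of $f$.

\emph{Cutting.} Suppose that a point has two runs of length at least $R$, where $R$ is large. Call the interval between them a \emph{block}. Keep the orbit from the middle of the first run to the middle of the second, an infinite run being kept whole, and continue it along $\gamma$ on both sides. The shadow is a homoclinic point whose first and last far times are within distance $1$ of the ends of the block. For $f\in K_\gamma$, the sum of $f$ over its orbit differs from the sum over the part kept by at most $e_R$. Here and below, $e_R$ denotes a bound which depends on $f$ and tends to $0$ exponentially in $R$.

\begin{definition}
A \emph{well} at $\gamma$ is an order unit of the ordered space $K_\gamma$.
\end{definition}

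\begin{lemma}\label{lem:well}
The function $D=d(\cdot,\gamma)$ is a well. For every well $f$, the number $m(f)=\inf_{\xi\in E}\xi(f)$ is positive, and only finitely many $\xi\in E$ satisfy $\xi(f)<\frac32m(f)$.
\end{lemma}
\begin{proof}
Let $\delta\neq\gamma$ be a periodic orbit with $k$ far times per period. Then $\delta(D)\ge\varepsilon k$. For $g\in K_\gamma$, the sum of $|g|$ over any run is bounded, by \eqref{eq:follow}. Hence $|\delta(g)|\le Ck$, and $D$ is a well.

If $f$ is a well, then $f\ge\kappa D$ for some $\kappa>0$. By \eqref{eq:limit} we have $\xi(f)\ge\kappa\,\xi(D)$, which is at least $\kappa\varepsilon$ times the number of far times of $\xi$. So $m=m(f)>0$, and the orbits with $\xi(f)<3m/2$ have boundedly many far times. If such an orbit has a finite run of large length $R$, cutting there gives two homoclinic orbits, so that $\xi(f)\ge2m-2e_R$. Thus $R$ is bounded, and so is $\ell(\xi)$. Now apply \eqref{eq:count}.
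\end{proof}

For a well $f$, let $N(f)\ge1$ be the number of $\xi\in E$ with $\xi(f)=m(f)$. If $\xi_0$ is one of them, then $f+d(\cdot,\gamma\cup\xi_0)$ is a well for which $\xi_0$ is the only one. So there are wells with $N(f)=1$.

\begin{proposition}\label{prop:asymptotic}
For a well $f$ at $\gamma$ with $m=m(f)$, we have
\[
1\le\liminf_{\beta\to\infty}p\,e^{\beta m}P(-\beta f)\le\limsup_{\beta\to\infty}p\,e^{\beta m}P(-\beta f)\le N(f).
\]
\end{proposition}
\begin{proof}
Put $R=\lceil\sqrt\beta\,\rceil$, so that $\beta e_R\to0$. Fix $a>0$ and put $\tau=ae^{-\beta m}/p$.

First let $a<1$. Take $\xi$ with $\xi(f)=m$, and $x\in\xi$ with $s(x)=0$. Given admissible $n_1,\dots,n_r\ge2R+\ell(\xi)$, concatenate periodically the segments $(T^ix)_{-R\le i<n_j-R}$. The shadow is a fixed point of $T^n$, where $n=\sum n_j$, and the value of $f^n$ there is at most $r(m+e_R)$.

Different tuples with the same sum give different points. To see this, let $n_j<n'_j$ be their first difference. At time $n_1+\dots+n_j+R$ the first pseudo-orbit is at $x$, and the second is within $\varepsilon$ of $\gamma$. Since $d(x,\gamma)>\varepsilon$, the shadows differ when $R$ is large. Consequently
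\[
\sum_nZ_n(-\beta f-\tau)\ge\sum_{r\ge1}\Bigl(e^{-\beta(m+e_R)}\sum_{\substack{n\ge2R+\ell(\xi)\\ n\text{ admissible}}}e^{-\tau n}\Bigr)^r .
\]
The admissible integers form one class modulo $p$, so the bracket tends to $1/a>1$. For large $\beta$ the series diverges, and $P(-\beta f)\ge\tau$ by \eqref{eq:pressure}.

Next let $a>N(f)$. We will show that for large $\beta$,
\begin{equation}\label{eq:series}
\sum_{\delta\neq\gamma}e^{-\beta\delta(f)-\tau|\delta|}<\infty ,
\end{equation}
where $\delta$ runs over the periodic orbits. As all the exponents are at most $-\tau$, this implies $\sum_nZ_n(-\beta f-\tau)/n<\infty$, and hence $P(-\beta f)\le\tau$.

Take $\kappa>0$ with $f\ge\kappa D$. If all runs of $\delta$ are shorter than $R$, then $\delta(f)\ge\kappa\varepsilon|\delta|/R$. Since $\beta/R\to\infty$, these orbits contribute a finite amount for large $\beta$.

Any other orbit $\delta$ has $r\ge1$ runs of length at least $R$ per period. Cut a point of $\delta$ at all of them. We obtain homoclinic points $x_j$ for $j\in\Z$, with orbits $\xi_j=\xi_{j+r}$, and
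\[
\delta(f)\ge\sum_{j=1}^r(\xi_j(f)-e_R).
\]
If the $j$th block contains $k$ far times, its length is at most $Rk$, while $\xi_j(f)\ge\kappa\,\xi_j(D)\ge\kappa\varepsilon k/2$. So $\xi_j$ belongs to
\[
E_R=\{\xi\in E\mid\ell(\xi)\le CR\,\xi(f)\}.
\]
The integers $n_j=s(x_{j+1})-s(x_j)$ are positive, and $n_1+\dots+n_r=|\delta|$. The future of $x_j$ and the past of $x_{j+1}$ follow the same point of $\gamma$, so $n_j$ is determined modulo $p$ by $\xi_j$ and $\xi_{j+1}$. The data $(\xi_j,n_j)_{j=1}^r$ determine $\delta$, because $\delta$ shadows the pseudo-orbit which passes from $x_j$ to $x_{j+1}$ halfway between $t(x_j)$ and $s(x_{j+1})$. Hence these orbits contribute to \eqref{eq:series} at most
\begin{equation}\label{eq:geometric}
\sum_{r\ge1}\Bigl(\bigl(1+\tfrac1{p\tau}\bigr)\,e^{\beta e_R}\sum_{\xi\in E_R}e^{-\beta\xi(f)}\Bigr)^r .
\end{equation}
By Lemma \ref{lem:well} there is $m_1>m$ such that $\xi(f)\ge m_1$ unless $\xi(f)=m$. By \eqref{eq:count}, for $k\ge1$ at most $e^{CRk}$ orbits in $E_R$ satisfy $\xi(f)<(k+1)m_1$. Therefore
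\[
\sum_{\xi\in E_R}e^{-\beta\xi(f)}\le N(f)e^{-\beta m}+\sum_{k\ge1}e^{k(CR-\beta m_1)}=(N(f)+o(1))e^{-\beta m}.
\]
The bracket in \eqref{eq:geometric} is thus at most $N(f)/a+o(1)<1$, which proves \eqref{eq:series}.
\end{proof}

\section{Periodic orbits and zeta functions}

We first show that the exponential decay in Proposition \ref{prop:asymptotic} occurs only at periodic orbits.

\begin{lemma}\label{lem:aperiodic}
Let $f\ge0$ in $V(X)$. Suppose that exactly one invariant probability measure $\mu$ satisfies $\mu(f)=0$, and that $\mu$ is not carried by a periodic orbit. Then for every $c>0$ we have $P(-\beta f)\ge e^{-c\beta}$ for all large $\beta$.
\end{lemma}
\begin{proof}
Replacing $d$ by a power, we may assume that $f$ is Lipschitz. The measure $\mu$ is ergodic. Let $Z$ be its support. By \eqref{eq:lower} there is $C_0\ge0$ with $f^n\ge-C_0$ pointwise for all $n$.

We claim that $Z$ contains no periodic orbit. Such an orbit $\delta$ would satisfy $\delta(f)>0$. Then for some $n$ we would have $f^n>C_0+1$ on an open set $U$ meeting $Z$. A $\mu$-generic orbit contains a positive density of disjoint segments of length $n$ starting in $U$, and each gap between them contributes at least $-C_0$. This gives $\mu(f)>0$, a contradiction.

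Let $r>0$ be small. The constants $C$ below do not depend on $r$. Take $B\subset Z$ of positive measure and diameter at most $r$. The sum of $f$ up to the first return to $B$ has integral $\mu(f)=0$ over $B$, so it is nonpositive at some point. Closing that orbit segment, we find a periodic orbit $\delta$ with
\[
\delta(f)\le Cr,\qquad 0<\rho=\dist(\delta,Z)\le Cr .
\]
By the claim, $p=|\delta|$ tends to infinity as $r\to0$. Take $q\in\delta$ and $z\in Z$ with $d(q,z)=\rho$, and a $\mu$-generic point $y\in Z$. There are $\kappa>0$ and a set $G$ of times $i\ge0$ with $d(T^iy,z)<\rho$, pairwise at least $2p$ apart, such that $\#(G\cap[0,n))\ge\kappa n$ for large $n$.

Let $I\subset G\cap[0,n)$ have $k$ elements. For each $i\in I$, insert the loop $q,Tq,\dots,T^{p-1}q$ into the orbit of $y$ just before $T^iy$. This creates $2k$ jumps of size at most $2\rho$. So the shadow $y_I$ satisfies
\[
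f^{n+kp}(y_I)\le f^n(y)+Crk .
\]
Let $I'\ne I$ be another such set, and suppose that the least element $i$ of their symmetric difference lies in $I$. Consider the time at the middle of the loop inserted at $i$. At that time the first pseudo-orbit is in $\delta$, the second is in $Z$, and neither has a jump within $p/2-2$ steps. By Lemma \ref{lem:shadow} both shadowing errors are at most $C\rho\lambda^{-p/2}$, which is less than $\rho/3$ for small $r$. So the points $y_I$ are $(n+kp,\rho/3)$-separated.

Take $k=\lfloor u\kappa n\rfloor$ with $0<u<1$. There are at least $u^{-k}$ sets $I$, and $f^n(y)=o(n)$. The definition of pressure by separated sets yields
\[
P(-\beta f)\ge\frac{u\kappa\,(\log(1/u)-\beta Cr)}{1+pu\kappa}.
\]
Putting $u=e^{-1-\beta Cr}$, we get $P(-\beta f)\ge c_re^{-\beta Cr}$ with $c_r>0$ independent of $\beta$. It remains to choose $r$ with $Cr<c$.
\end{proof}

\begin{theorem}\label{thm:orbits}
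Let $(X,T)$ and $(Y,S)$ be infinite irreducible Smale spaces. Let $\Psi:V(Y)\to V(X)$ be a linear bijection with $\Psi(\CC(Y))=\CC(X)$. Then there is a bijection $b$ from the periodic orbits of $X$ to those of $Y$ such that
\[
\gamma(\Psi f)=(b\gamma)(f)\qquad\text{for all }\gamma\text{ and all }f\in V(Y).
\]
\end{theorem}
\begin{proof}
By \eqref{eq:recession}, $\Psi$ is an order isomorphism. By the Riesz representation theorem, the positive linear functionals on $V(X)$ are exactly the finite invariant measures, and likewise for $Y$. So $\mu\mapsto\mu\circ\Psi$ is a bijection between the finite invariant measures of the two systems.

Fix $\gamma$, and put $\nu=\gamma\circ\Psi$ and $D=d(\cdot,\gamma)$. Then $\Psi^{-1}D\ge0$, and the only invariant measures annihilating it are the multiples of $\nu$. Since $g=\Psi1$ is an order unit, $Cg\ge1$ for some $C$. For $\tau\ge0$, the relation $\beta D+\tau\in\CC(X)$ therefore implies $\beta\Psi^{-1}D+C\tau\in\CC(Y)$. Thus
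\[
P(-\beta\Psi^{-1}D)\le C\,P(-\beta D).
\]
The right hand side decays exponentially by Proposition \ref{prop:asymptotic}. By Lemma \ref{lem:aperiodic} we have $\nu=c\,\gamma'$ for a periodic orbit $\gamma'=b\gamma$ and a number $c>0$. The same argument for $\Psi^{-1}$ shows that $b$ is a bijection. We have to prove that $c=1$.

Take a well $f_0$ at $\gamma'$ with $N(f_0)=1$, and put $\tau=P(-\beta f_0)$. By Proposition \ref{prop:asymptotic},
\begin{equation}\label{eq:exact}
|\gamma'|\,\tau\,e^{\beta m(f_0)}\longrightarrow1\qquad(\beta\to\infty).
\end{equation}
Since $\Psi$ maps $K_{\gamma'}$ onto $K_\gamma$, the class $f=\Psi f_0$ is a well at $\gamma$. Moreover $\tau$ is the least real number with $\beta f+\tau g\in\CC(X)$. Put $a=\gamma(g)/|\gamma|=c|\gamma'|/|\gamma|$. Then $g-a\in K_\gamma$, so that $-Cf\le g-a\le Cf$. It follows that $(\beta+C\tau)f+a\tau\in\CC(X)$, and that $(\beta-C\tau)f+a\tau'\notin\CC(X)$ for $0\le\tau'<\tau$. In other words,
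\[
P(-(\beta+C\tau)f)\le a\tau\le P(-(\beta-C\tau)f).
\]
As $\tau\to0$, Proposition \ref{prop:asymptotic} shows that all limit points of
\[
|\gamma|\,a\tau\,e^{\beta m(f)}=c\,|\gamma'|\,\tau\,e^{\beta m(f)}
\]
lie between $1$ and $N(f)$. Comparing with \eqref{eq:exact}, we get $m(f)=m(f_0)$ and $c\ge1$. The same argument for $\Psi^{-1}$ gives $1/c\ge1$.
\end{proof}

\begin{corollary}\label{cor:zeta}
A linear bijection $\Psi:V(Y)\to V(X)$ satisfies $P\circ\Psi=P$ if and only if $\zeta_{\Psi f}=\zeta_f$ for all $f$. In this case the bijection $b$ preserves periods.
\end{corollary}
\begin{proof}
The zeta function determines the pressure by \eqref{eq:pressure}. Conversely, let $P\circ\Psi=P$. Then $P(u\Psi1)=P(0)+u$ for all real $u$. Letting $u\to\pm\infty$, we see that $\mu(\Psi1)=1$ for all invariant probability measures $\mu$. So $\Psi1=1$. Theorem \ref{thm:orbits} now gives $|b\gamma|=|\gamma|$, and the Euler products agree factor by factor.
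\end{proof}

\section{Ordered cohomology and flow equivalence}

In this section $A$ and $B$ are irreducible $0$--$1$ matrices which are not permutation matrices, and $V=V_{\mathrm H}$. One may equally use the one-sided shifts, since every H\"older function on $\bar X_A$ is cohomologous to one depending only on future coordinates \cite[Proposition 1.2]{PP}.

\begin{lemma}\label{lem:integer}
The natural map $\bar H^A\to V_{\mathrm H}(\bar X_A)$ is an order isomorphism onto the subgroup of those $f$ for which $\gamma(f)\in\Z$ for all periodic orbits $\gamma$.
\end{lemma}
\begin{proof}
Suppose that all $\gamma(f)$ are integers. By Liv\v sic's theorem for the circle group \cite{Li}, we have $e^{2\pi if}=(u\circ\bar\sigma_A)/u$ for a circle valued H\"older function $u$. As $\bar X_A$ is totally disconnected, $u=e^{2\pi iv}$ with $v$ H\"older. Then $f-v\circ\bar\sigma_A+v$ is integer valued. This identifies the image.

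If an integer valued continuous function has zero sum on all periodic orbits, it equals $v\circ\bar\sigma_A-v$ with $v$ continuous. Considering a dense orbit, we see that $v$ is integer valued up to a constant. So the map is injective. Finally, a class lies in $\bar H^A_+$ exactly when all its periodic sums are nonnegative (\cite{BH}, \cite[Lemmas 3.1 and 3.2]{MM1}).
\end{proof}

\begin{theorem}\label{thm:flow}
The shifts $(\bar X_A,\bar\sigma_A)$ and $(\bar X_B,\bar\sigma_B)$ are flow equivalent if and only if there is a linear bijection $\Psi:V_{\mathrm H}(\bar X_B)\to V_{\mathrm H}(\bar X_A)$ such that
\[
P(\Psi f)\le0\iff P(f)\le0 .
\]
Every such $\Psi$ restricts to an isomorphism from $(\bar H^B,\bar H^B_+)$ to $(\bar H^A,\bar H^A_+)$.
\end{theorem}
\begin{proof}
The last assertion follows from Theorem \ref{thm:orbits} and Lemma \ref{lem:integer}. Irreducible Markov shifts with isomorphic ordered cohomology groups are flow equivalent by \cite[Theorem 1.12]{BH}.

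Conversely, flow equivalence is generated by conjugacies and symbol expansions \cite{PS}. A conjugacy clearly gives a map $\Psi$. After a symbol expansion, the old shift is the first return map of the new one to a clopen set $U$, with return time at most $2$. Summing a function up to the first return maps the H\"older functions onto the H\"older functions and preserves periodic sums. So it induces a linear bijection of the spaces $V_{\mathrm H}$. Passing from $\mu$ to its normalized restriction to $U$ divides both the integral and, by Abramov's formula, the entropy by $\mu(U)$. Hence this bijection preserves $\CC$.
\end{proof}

In particular the convex set $\CC(\bar X_A)$ determines $\det(I-A)$, by \cite{PS}. By \cite{MM1}, continuous orbit equivalence of the one-sided shifts implies flow equivalence, and it holds exactly when the Cuntz--Krieger algebras are isomorphic and the determinants agree. So it holds exactly when $\mathcal O_A\cong\mathcal O_B$ and a map $\Psi$ as in Theorem \ref{thm:flow} exists.

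\section{Construction of a flip conjugacy}

Throughout this section $(X,T)$ and $(Y,S)$ carry self-similar metrics, both written $d$, with constants $\theta=1/\lambda$ and $\theta'=1/\lambda'$. We fix a linear bijection $\Psi:V_{\theta'}(Y)\to V_\theta(X)$ with $P\circ\Psi=P$. Let $b$ be the period preserving bijection of periodic orbits given by Theorem \ref{thm:orbits} and Corollary \ref{cor:zeta}. We write $\dist$ for the least distance between points of two sets.

\begin{lemma}\label{lem:dist}
There is $C$ such that for all periodic orbits $\delta_1,\delta_2$ of $X$,
\[
C^{-1}\dist(\delta_1,\delta_2)\le\dist(b\delta_1,b\delta_2)\le C\dist(\delta_1,\delta_2).
\]
\end{lemma}
\begin{proof}
Periodic orbits are continuous functionals which separate the points of the Banach space $V_\theta(X)$. So Theorem \ref{thm:orbits} and the closed graph theorem show that $\Psi$ is bounded.

By symmetry it suffices to prove the second inequality, and we may assume that $r=\dist(\delta_1,\delta_2)$ is positive and small. Go once around $\delta_1$ and once around $\delta_2$, changing orbits at a closest pair of points. The shadow runs $k\ge1$ times around a periodic orbit $\delta$. By Lemma \ref{lem:shadow} and the boundedness of $\Psi$,
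\[
|k\,(b\delta)(f)-(b\delta_1)(f)-(b\delta_2)(f)|\le Cr\|f\|\qquad\text{for }f\in F_{\theta'}(Y).
\]
Taking $f=d(\cdot,b\delta_1\cup b\delta_2)$, we see that every point of $b\delta$ is within $Cr$ of $b\delta_1$ or of $b\delta_2$. Taking $f=d(\cdot,b\delta)$, we see that both cases occur. Hence there is $z\in b\delta$ within $Cr$ of $b\delta_1$ such that $z$ or $Sz$ is within $Cr$ of $b\delta_2$. As $S$ is Lipschitz, the inequality follows.
\end{proof}

Fix a periodic orbit $\gamma$ of period $p$, and put $\gamma'=b\gamma$. We use the notions of Section \ref{sec:homoclinic} for both, with a common $\varepsilon$. We write $\Lambda'$ and $E'$ for the homoclinic points and orbits of $\gamma'$. From now on the constants in $O(1)$ may depend on $\gamma$, but not on the other orbits involved.

For distinct periodic orbits $\delta_1,\delta_2$, let $\ov(\delta_1,\delta_2)$ be the greatest length of an interval on which a point of $\delta_1$ follows a point of $\delta_2$. By \eqref{eq:follow},
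\begin{equation}\label{eq:ov}
\ov(\delta_1,\delta_2)=-2\log_\lambda\dist(\delta_1,\delta_2)+O(1).
\end{equation}

\begin{lemma}\label{lem:bE}
We have $\lambda=\lambda'$, and $b$ preserves $\ov$ up to $O(1)$. There is a bijection $E\to E'$, also written $b$, such that
\[
\ell(b\xi)=\ell(\xi)+O(1),\qquad \xi(\Psi f)=(b\xi)(f),\qquad b(\xi[n])=(b\xi)[n]
\]
for all $\xi\in E$, all $f$ and all sufficiently large $n$ admissible for $\xi$.
\end{lemma}
\begin{proof}
For large $n$ we have $\ov(\gamma,\xi[n])=n-\ell(\xi)+O(1)$. The orbit $b(\xi[n])$ has period $n$ and is not $\gamma'$, so its runs are shorter than $n$. By \eqref{eq:ov} and Lemma \ref{lem:dist}, letting $n\to\infty$ gives $\lambda\le\lambda'$. By symmetry $\lambda=\lambda'$, and then $b$ preserves $\ov$ up to $O(1)$.

Thus $b(\xi[n])$ has a run of length $n-\ell(\xi)+O(1)$. Cutting there gives $\xi'_n\in E'$ with $\ell(\xi'_n)=\ell(\xi)+O(1)$. By \eqref{eq:count} the orbits $\xi'_n$ range over a finite set, and by expansiveness $b(\xi[n])=\xi'_n[n]$ for large $n$. By \eqref{eq:limit}, any value $\xi'$ taken infinitely often satisfies $\xi'(f)=\xi(\Psi f)$ for all $f$. The function $d(\cdot,\gamma'\cup\xi')$ distinguishes $\xi'$ from all other homoclinic orbits. Hence $\xi'_n$ is eventually constant, and we call its value $b\xi$. The same construction for $\Psi^{-1}$ gives the inverse map.
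\end{proof}

We next measure how long two homoclinic orbits stay together after leaving $\gamma$, and before returning to it. Put $s=\infty$ and $t=-\infty$ on $\gamma$. If $x,y\in\Lambda\cup\gamma$ follow each other on $(-\infty,n]$, then comparison with a point of $\gamma$ gives
\begin{equation}\label{eq:exit}
\min\{n,s(x)\}=\min\{n,s(y)\}+O(1).
\end{equation}
The analogous statement holds for the future. For $\xi,\eta\in E$ define
\begin{align*}
o_-(\xi,\eta)&=\sup\{n-\max\{s(x),s(y)\}\mid x\in\xi\text{ follows }y\in\eta\text{ on }(-\infty,n]\},\\
o_+(\xi,\eta)&=\sup\{\min\{t(x),t(y)\}-n\mid x\in\xi\text{ follows }y\in\eta\text{ on }[n,\infty)\}.
\end{align*}
One can choose $x$ and $y$ following the same point of $\gamma$ in the past with $|s(x)-s(y)|<p$, and similarly for the future. So $o_\pm$ are bounded below. A pair which gives a nonnegative value in the first supremum has $s(x)=s(y)+O(1)$, by \eqref{eq:exit}. It follows that $o_\pm(\xi,\eta)<\infty$ for $\xi\ne\eta$, and that
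\begin{equation}\label{eq:ultra}
o_\pm(\xi,\eta)\ge\min\{o_\pm(\xi,\omega),\,o_\pm(\omega,\eta)\}-O(1).
\end{equation}

\begin{lemma}\label{lem:overlap}
Let $\xi\neq\eta$. Let $n$ be admissible for $\xi$ and sufficiently large, and let $n'\ge3n$ be admissible for $\eta$. Then
\[
\ov(\xi[n],\eta[n'])=n-\ell(\xi)+\max\{o_-(\xi,\eta),o_+(\xi,\eta)\}+O(1).
\]
\end{lemma}
\begin{proof}
Write $o_\pm=o_\pm(\xi,\eta)$. Take $x\in\xi$ and $w\in\eta$ realizing $o_-$. By \eqref{eq:closing}, their closings follow each other on $[t(x)-n,\,s(x)+o_-]$ shortened by $O(1)$. Together with the same argument for $o_+$, this gives the lower bound.

For the upper bound, let $y\in\xi[n]$ follow $z\in\eta[n']$ on $I$. Since $o_\pm$ are bounded below, we may assume that $\#I\ge n-\ell(\xi)+C_1$ for a large constant $C_1$. Then $y$ has a far time $i\in I$ at distance at least $C_1/3$ from both ends of $I$. Choose $x\in\xi$ so that \eqref{eq:closing} holds and $i\in[s-1,t+1]$, where $s=s(x)$ and $t=t(x)$. One end of $I$ is at distance at least $n/3$ from $i$. By the symmetry between past and future, we may assume that it is the left end. Then
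\[
I\supset[\,s-n/4,\ s-1+C_1/3\,].
\]
So $z$ has a run of length at least $n/5$ which ends at time $s+O(1)$. For large $n$ this must be a long run of $\eta[n']$. As $n'\ge3n$, the run begins before $s-2n$, and on $[s-2n,s+2n]$ the point $z$ follows some $w\in\eta$ with $s(w)=s+O(1)$.

The point $y$ has a far time within distance $1$ of $t-n$, and this time lies deep inside that run of $z$. Hence $\min I\ge t-n-O(1)$. On the other side, $x$ and $w$ follow the same point of $\gamma$ in the past. Comparing them through $y$ and $z$, we see that they follow each other up to time $\min\{\max I,s+n\}-O(1)$. Since $n$ is large compared with $o_-$, this forces $\max I\le s+o_-+O(1)$. Thus $\#I\le n-\ell(\xi)+o_-+O(1)$.
\end{proof}

\begin{lemma}\label{lem:orientation}
After replacing $S$ by $S^{-1}$ if necessary, we have
\[
o_\pm(b\xi,b\eta)=o_\pm(\xi,\eta)+O(1)\qquad\text{for all }\xi,\eta\in E .
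\]
\end{lemma}
\begin{proof}
By \eqref{eq:ultra} and Frink's metrization lemma \cite{Fr}, for small $a>0$ there are metrics $d_\pm$ on $E$ which agree with $e^{-ao_\pm}$ up to a bounded factor. We do the same on $E'$, with the same $a$. Let $E_\pm$ and $E'_\pm$ be the completions. They have finite positive diameter.

Given $\xi$ and $\eta$, join an arbitrarily long past of $\xi$ to an arbitrarily long future of $\eta$ by a pseudo-orbit. The shadow lies on an orbit $\omega\in E$ with $o_-(\omega,\xi)$ and $o_+(\omega,\eta)$ arbitrarily large. So the diagonal copy of $E$ is dense in $E_-\times E_+$. The same holds for $E'$.

Put $d_{\min}=\min\{d_-,d_+\}$ and $d_{\max}=\max\{d_-,d_+\}$. By Lemmas \ref{lem:bE} and \ref{lem:overlap}, $b$ preserves $d_{\min}$ up to a bounded factor. Consider the quantity
\[
\lim_{r\to0}\ \sup\{d_{\min}(\omega,\eta)\mid\omega\in E,\ d_{\min}(\omega,\xi)\le r\}.
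\]
It is at most $d_{\max}(\xi,\eta)$. By density we can choose $\omega$ arbitrarily $d_-$-close to $\xi$ with $d_+(\omega,\eta)\ge\frac13\diam E_+$, and similarly with the signs exchanged. So the quantity is at least a fixed positive multiple of $d_{\max}(\xi,\eta)$. Hence $b$ is bi-Lipschitz for $d_{\max}$.

Therefore $b$ extends to a bi-Lipschitz bijection $E_-\times E_+\to E'_-\times E'_+$. The extension and its inverse preserve the relation $d_{\min}=0$ of having a coordinate in common. The maximal sets of pairwise related points are the fibers of the two projections, and two distinct fibers are disjoint exactly when they belong to the same projection. So the extension is a product of two bi-Lipschitz bijections, possibly composed with the exchange of the factors. Replacing $S$ by $S^{-1}$ exchanges $o_-$ and $o_+$ on $E'$. It changes neither the metric, the orbits, the space $V_{\theta'}(Y)$ nor the pressure.
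\end{proof}

We make this replacement if it is needed. Define a bijection $\varphi:\Lambda\to\Lambda'$ by requiring that $\varphi(x)\in b\xi$ and $s(\varphi(x))=s(x)$ for $x\in\xi$. Then $\varphi T=S\varphi$ and $t(\varphi(x))=t(x)+O(1)$. Extend $\varphi$ by an equivariant bijection $\gamma\to\gamma'$.

\begin{lemma}\label{lem:shift}
There is an integer $J\ge p$ with the following property. If $x,z\in\Lambda\cup\gamma$ follow each other on an interval $I$, then for some $|j|\le J$ the point $S^j\varphi(x)$ follows $\varphi(z)$ on $I$ shortened by $J$ at its finite ends. The same holds for $\varphi^{-1}$.
\end{lemma}
\begin{proof}
Let $I=(-\infty,n]$, and let $C_1$ be a large constant. Suppose first that $n\le\max\{s(x),s(z)\}+C_1$. By \eqref{eq:exit}, both $s(x)$ and $s(z)$ are at least $n-O(1)$. So $\varphi(x)$ and $\varphi(z)$ follow points of $\gamma'$ up to time $n-O(1)$, and some $0\le j<p$ will do.

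Otherwise $x$ and $z$ lie on homoclinic orbits $\xi$ and $\eta$, and $s(x)=s(z)+O(1)$. By Lemma \ref{lem:orientation}, $o_-(b\xi,b\eta)\ge n-s(z)-O(1)$, and this bound is positive if $C_1$ is large. So some $S^j\varphi(x)$ follows $\varphi(z)$ up to a time which is at least $n-O(1)$ and exceeds the first far times of both. By \eqref{eq:exit} we have $j=O(1)$. The case $I=[n,\infty)$ is symmetric.

Let $I$ be finite. We may assume that it is long. Let $w\in\Lambda\cup\gamma$ be the shadow of the pseudo-orbit which passes from $x$ to $z$ at the middle of $I$. Then $w$ follows $x$ on $(-\infty,\max I-O(1)]$, and it follows $z$ on $[\min I+O(1),\infty)$. Combining the two previous cases gives the assertion. The argument for $\varphi^{-1}$ is the same.
\end{proof}

By \eqref{eq:follow} it follows that
\begin{equation}\label{eq:uptoshift}
\min_{|j|\le J}d(S^j\varphi(x),\varphi(z))\le C\,d(x,z)\qquad\text{for }x,z\in\Lambda,
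\end{equation}
and similarly for $\varphi^{-1}$. It remains to remove the shift $j$.

\begin{proposition}\label{prop:extend}
There is a bounded $T$-invariant function $k:\Lambda\to\Z$ such that $x\mapsto S^{k(x)}\varphi(x)$ extends to a Lipschitz map $\psi:X\to Y$ with $\psi T=S\psi$.
\end{proposition}
\begin{proof}
Let $F\supset\gamma$ be the finite set of points of period at most $6J$. By expansiveness, an orbit which stays close enough to $F$ lies in $F$. So for small $\varepsilon_1>0$, the open set $X_0=\{x\mid d(x,F)>\varepsilon_1\}$ contains at least three points of every homoclinic orbit. Put $\Lambda_0=\Lambda\cap X_0$.

\emph{Step 1: the shift is unique near $\Lambda_0$.} We claim that there is $\rho>0$ such that, for every $x\in\Lambda_0$, the points $S^i\varphi(x)$ with $|i|\le2J$ are pairwise at least $\rho$ apart. Otherwise there are $x_n\in\Lambda_0$ and $1\le i\le4J$ with $d(S^i\varphi(x_n),\varphi(x_n))\to0$. Take a multiple $l$ of $i$ with $J<l\le5J$. Then $d(\varphi(T^lx_n),\varphi(x_n))\to0$. By \eqref{eq:uptoshift} for $\varphi^{-1}$, along a subsequence we have $d(T^{l+j}x_n,x_n)\to0$ for some $|j|\le J$. Since $0<l+j\le6J$, the points $x_n$ accumulate at $F$, a contradiction.

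Consequently, if $x\in\Lambda_0$ and $w\in\Lambda$ are close enough, exactly one integer $j=j(x,w)$ in $[-2J,2J]$ satisfies $d(S^j\varphi(x),\varphi(w))<\rho/2$. By \eqref{eq:uptoshift} we have $|j(x,w)|\le J$.

\emph{Step 2: definition of $k$.} Fix a small $r>0$, and form a directed graph with vertex set $\Lambda_0$. An arrow from $x$ to $y$ is a pair $(w,n)$ with $w\in\Lambda$, $n\ge1$, $d(x,w)<r$ and $d(y,T^nw)<r$. Its \emph{weight} is
\[
j(x,w)-j(y,T^nw).
\]
By irreducibility and the density of $\Lambda$, every ordered pair of vertices is joined by an arrow.

The weight does not change if $w$ is replaced by a point $z\in\Lambda$ whose orbit stays within $Cr$ of that of $w$ on $[0,n]$. Indeed, $z$ then follows $w$ on $[-M,n+M]$, where $M\to\infty$ as $r\to0$. Lemma \ref{lem:shift} provides a single $|i|\le J$ such that $S^i\varphi(w)$ is very close to $\varphi(z)$ both at time $0$ and at time $n$. By Step 1,
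\[
j(x,z)=i+j(x,w),\qquad j(y,T^nz)=i+j(y,T^nw).
\]

Now take a path from $x$ to $y$ with arrows $(w_1,n_1),\dots,(w_l,n_l)$. Concatenate the corresponding orbit segments, preceded by the past of $w_1$ and followed by the rest of the future of $w_l$. The jumps are less than $2r$, so the shadow $z\in\Lambda$ stays within $Cr$ of this pseudo-orbit. Computing every weight with $z$, we find that the total weight telescopes to $j(x,z)-j(y,T^nz)$, where $n=\sum n_i$. Thus every path has weight in $[-2J,2J]$. A closed path can be repeated, so it has weight $0$. Hence there is a bounded function $k:\Lambda_0\to\Z$ such that every arrow from $x$ to $y$ has weight $k(x)-k(y)$.

Since $j(x,x)=0$, the function $k$ is constant on the intersection of $\Lambda_0$ with each orbit. So it extends to a $T$-invariant function on $\Lambda$. Let $x\in\Lambda_0$ and $w\in\Lambda$ with $d(x,w)<r$. Choose $n\neq0$ with $T^nw\in\Lambda_0$. The orbit of $w$ gives an arrow between $x$ and $T^nw$, in one direction or the other, and its weight shows that
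\begin{equation}\label{eq:k}
j(x,w)=k(x)-k(w).
\end{equation}

\emph{Step 3: the Lipschitz estimate.} Put $\psi(x)=S^{k(x)}\varphi(x)$ for $x\in\Lambda$. Let $X_1$ be the set of points whose orbit meets $X_0$ at some negative time and at some positive time. It is open, and it is dense by irreducibility.

Let $x,y\in\Lambda\cap X_1$ follow each other on $[-n,n]$, with $n$ large. Let $z\in\Lambda$ be the shadow of the pseudo-orbit which passes from $x$ to $y$ at time $0$. Then $z$ follows $x$ on $(-\infty,n-O(1)]$. By Lemma \ref{lem:shift}, for some $|j|\le J$ the point $S^j\varphi(x)$ follows $\varphi(z)$ on $(-\infty,n-O(1)]$. Choose $i<0$ with $T^ix\in X_0$. At time $i$ both pairs of points are within $C\lambda^{-n}$. So Step 1 and \eqref{eq:k} give
\[
j=j(T^ix,T^iz)=k(x)-k(z).
\]
Therefore $\psi(x)$ follows $\psi(z)$ on $(-\infty,n-O(1)]$. In the same way $\psi(y)$ follows $\psi(z)$ on $[-n+O(1),\infty)$. By \eqref{eq:follow} we get $d(\psi(x),\psi(y))\le C\lambda^{-n}$.

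Thus the restriction of $\psi$ to the dense set $\Lambda\cap X_1$ extends to a Lipschitz map on $X$. The extension is equivariant, because $\Lambda\cap X_1\cap T^{-1}X_1$ is dense. Every homoclinic orbit meets $X_1$, so the extension agrees with $\psi$ on all of $\Lambda$.
\end{proof}

We arrive at the main result.

\begin{theorem}\label{thm:main}
Let $(X,T)$ and $(Y,S)$ be infinite irreducible Smale spaces. Let $\Psi:V_{\theta'}(Y)\to V_\theta(X)$ be a linear bijection such that $P(\Psi f)=P(f)$ for all $f$. Then $\theta=\theta'$, and there is a flip conjugacy $\psi:X\to Y$ such that
\[
\Psi f=f\circ\psi\qquad\text{for all }f\in V_{\theta'}(Y).
\]
The map $\psi$ is unique up to composition with a power of $T$.
\end{theorem}
\begin{proof}
Lemma \ref{lem:bE} gives $\theta=\theta'$. Take $\psi$ from Proposition \ref{prop:extend}, and let $\psi':Y\to X$ be the map obtained in the same way from $\varphi^{-1}$. On $\Lambda$, the composition $\psi'\psi$ moves each point a bounded number of steps along its orbit. So finitely many of the closed invariant sets $\{\psi'\psi=T^j\}$ cover $X$. One of them has interior, and by irreducibility it is all of $X$. Hence $\psi$ is injective. Its image contains the dense set $\Lambda'$, so $\psi$ is a homeomorphism. In view of the possible replacement of $S$ by $S^{-1}$, it is a flip conjugacy.

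We have $\psi(\xi)=b\xi$ for $\xi\in E$, and hence $\psi(\gamma)=\gamma'$. By Lemma \ref{lem:bE}, the class $g=\Psi f-f\circ\psi$ satisfies $\gamma(g)=0$ and $\xi(g)=0$ for all $\xi\in E$. Let $\delta\ne\gamma$ be a periodic orbit. Shadowing a pseudo-orbit which leaves $\gamma$, runs $n$ times around $\delta$ and returns to $\gamma$, we get $\xi_n\in E$ such that $\xi_n(g)-n\delta(g)$ is bounded in $n$. So $\delta(g)=0$, and $g=0$ in $V_\theta(X)$.

For uniqueness, let $\chi$ be a flip conjugacy of $X$ to itself which acts trivially on $V_\theta(X)$. Testing against distance functions, we see that it fixes $\gamma$ and every $\xi\in E$. If it reversed time, we would have $o_-=o_++O(1)$ on $E$, contrary to the density of $E$ in $E_-\times E_+$. So $\chi$ commutes with $T$, and $s(\chi(x))=s(x)+O(1)$ on $\Lambda$. The argument used for $\psi'\psi$ shows that $\chi$ is a power of $T$.
\end{proof}

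Conversely, when $\theta=\theta'$ every flip conjugacy is bi-Lipschitz, because it pulls back a self-similar metric to one with the same constant. It also preserves the pressure. With Corollary \ref{cor:zeta} we obtain the following.

\begin{corollary}\label{cor:main}
Let $(X,T)$ and $(Y,S)$ be infinite irreducible Smale spaces. Let $\theta$ be the constant of a self-similar metric on each, as is every $\theta<1$ close enough to $1$. The following are equivalent.
\begin{enumerate}
\item $(X,T)$ and $(Y,S)$ are flip conjugate.
\item There is a linear bijection $\Psi:V_\theta(Y)\to V_\theta(X)$ with $P\circ\Psi=P$.
\item There is a linear bijection $\Psi:V_\theta(Y)\to V_\theta(X)$ with $\zeta_{\Psi f}=\zeta_f$ for all $f$.
\end{enumerate}
The group of linear automorphisms of $V_\theta(X)$ which preserve the pressure is isomorphic to the group of flip conjugacies of $X$ modulo the powers of $T$.
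\end{corollary}

\section{Invariant measures}

We finish with the dual form of Theorem \ref{thm:main}. Let $M(X,T)$ be the simplex of invariant probability measures. For a signed measure $\sigma$ on $X$ of total mass zero, let $\|\sigma\|_W$ be the supremum of $\sigma(f)$ over all functions $f$ with Lipschitz constant at most $1$ for the self-similar metric. The Wasserstein metric on $M(X,T)$ is $\|\mu-\nu\|_W$.

\begin{lemma}\label{lem:affine}
Every affine Lipschitz function on $M(X,T)$ has the form $\mu\mapsto\mu(g)$ for a unique $g\in V_\theta(X)$.
\end{lemma}
\begin{proof}
Such a function $a$ defines a linear functional $L(c(\mu-\nu))=c(a(\mu)-a(\nu))$ on the space of multiples of differences of elements of $M(X,T)$. It is bounded for $\|\cdot\|_W$. By the Hahn--Banach theorem it extends boundedly to all signed measures of mass zero. Fix $x_0\in X$, and let $g(x)$ be the value of $L$ on the difference of the point masses at $x$ and $x_0$. Then $g$ is Lipschitz. Finitely supported measures are dense for $\|\cdot\|_W$, so $L(\sigma)=\sigma(g)$ for all $\sigma$. After adding a constant to $g$, we have $a(\mu)=\mu(g)$. Uniqueness follows by evaluating on periodic orbits.
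\end{proof}

\begin{theorem}\label{thm:measure}
Let $(X,T)$ and $(Y,S)$ be infinite irreducible Smale spaces with self-similar metrics of constants $\theta$ and $\theta'$. Let $\Phi:M(X,T)\to M(Y,S)$ be an affine bijection. Then $\Phi$ is bi-Lipschitz for the Wasserstein metrics and preserves entropy if and only if $\theta=\theta'$ and $\Phi=\psi_*$ for a flip conjugacy $\psi:X\to Y$.
\end{theorem}
\begin{proof}
If $\theta=\theta'$, a flip conjugacy is bi-Lipschitz and preserves entropy, so the condition is sufficient.

Conversely, let $\Phi$ be bi-Lipschitz and entropy preserving. By Lemma \ref{lem:affine}, the formula $\mu(\Psi f)=(\Phi\mu)(f)$ defines a linear map $\Psi:V_{\theta'}(Y)\to V_\theta(X)$. The map obtained in the same way from $\Phi^{-1}$ is its inverse. Moreover
\[
P(\Psi f)=\sup_\mu\{h(\mu)+\mu(\Psi f)\}=\sup_\mu\{h(\Phi\mu)+(\Phi\mu)(f)\}=P(f).
\]
By Theorem \ref{thm:main} we have $\theta=\theta'$ and $\Psi f=f\circ\psi$ for a flip conjugacy $\psi$. Thus $\Phi\mu$ and $\psi_*\mu$ agree on all Lipschitz functions, and $\Phi=\psi_*$.
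\end{proof}

\end{document}
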